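\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\B}{{\mathcal{B}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\R}{{\mathcal{R}}}

\begin{document}

\title[A constructive characterisation of $(k,\ell)$-sparse graphs]{A constructive characterisation of $(k,\ell)$-sparse graphs: a proof of Szeg\H{o}'s conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A loopless multigraph is $(k,\ell)$-sparse if every set $X$ of at least two vertices induces at most $k|X|-\ell$ edges. In 2006 Szeg\H{o} conjectured that, when $k<\ell<(4k+2)/3$, every such graph can be built from a single vertex by the natural generalisations of the Henneberg operations. We prove this conjecture, and show that the construction may also be started from any tight subgraph. The range of $\ell$ is best possible. The proof describes each non-admissible vertex of low degree by a family of critical sets, and then uncrosses these families to find a vertex of correspondingly high degree.
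\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and loopless, but they may have parallel edges. Given a graph $G=(V,E)$ and $X\subseteq V$, we write $i_G(X)$ for the number of edges with both ends in $X$. Let $k$ and $\ell$ be integers with $k\leq\ell<2k$. Then $G$ is \emph{$(k,\ell)$-sparse} if $i_G(X)\leq k|X|-\ell$ whenever $|X|\geq 2$, and \emph{$(k,\ell)$-tight} if in addition $|E|=k|V|-\ell$. The edge sets of $(k,\ell)$-sparse graphs are the independent sets of a matroid \cite{Fra,L&S}. The tight graphs are those which decompose into $k$ spanning trees after any $\ell-k$ edges are added \cite{Haa}.

Many results about sparse graphs are proved by induction, using a construction that produces the graphs one vertex at a time. The classical example is Henneberg's construction of the $(2,3)$-tight graphs by 0-extensions and 1-extensions, on which Laman's theorem on rigidity in the plane rests \cite{Hen,Lam}. These operations have a natural analogue for every $k$: subdivide $j<k$ edges, identify the subdividing vertices, and attach $k-j$ further edges to the new vertex. We ask for which pairs $(k,\ell)$ these operations generate all sparse graphs.

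Tay \cite{Tay} showed that they do when $\ell=k$, and Fekete and Szeg\H{o} \cite{F&S} gave the corresponding result, for graphs with loops, when $\ell\leq k$. When $\ell>k$ there is a new difficulty, since a vertex of degree less than $2k$ need not be removable by an inverse operation. Frank and Szeg\H{o} \cite{Fr&S} overcame this for $\ell=k+1$. Szeg\H{o} \cite{Sze} then characterised the removable vertices for all $k<\ell\leq 3k/2$. He found that the operations can fail at $\ell=(4k+2)/3$, and conjectured that they suffice whenever
\[ k<\ell<\frac{4k+2}{3}. \]
(In \cite{Sze} our $(k,k+l)$-sparse graphs are called $(k,l)$-sparse, so the range reads $1\leq l<(k+2)/3$. See \cite{K&V} for a survey of the area.) To the best of our knowledge the conjecture has remained open for $\ell\geq k+2$, the first such case being $(k,\ell)=(5,7)$.

In this paper we prove the conjecture. We follow the scheme used by Berg and Jord\'an \cite{B&J} for $(2,3)$-circuits, in the form developed by McCourt and Nixon \cite{M&N} for simple $(2,1)$-circuits. There, each failure of a reduction is explained by critical or nearly critical sets. Overlapping sets are merged, and a count of the degree deficiency over the merged sets shows that they cannot account for all the vertices of low degree.

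Two complications arise in our setting. Firstly, a failure is no longer witnessed by one or two sets. It is witnessed by a family of sets through a common vertex, which we call the centre. Secondly, many vertices can have the same centre, and their families can cross one another, so the centre has to pay for all of them at once. The second point is the main one, and we deal with it by two applications of the standard uncrossing technique (see \cite{Fra}).

\subsection{Terminology}

From now on $k$ and $\ell$ are fixed integers with $k<\ell<2k$, and we put $h=\ell-k$. We drop the prefix $(k,\ell)$ from the words sparse and tight, and we drop the subscript $G$ when the graph is clear.

Let $G=(V,E)$ be a graph. For $X,Y\subseteq V$ let $d(X,Y)$ be the number of edges between $X-Y$ and $Y-X$. Thus $d(u,v)$ is the number of edges joining $u$ and $v$. The degree of $v$ is $d(v)$. Define
\[ f(X)=k|X|-i(X), \]
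so that $G$ is sparse if and only if $f(X)\geq \ell$ whenever $|X|\geq 2$. In that case $f(X)\geq k$ for every non-empty $X$, and $d(u,v)\leq 2k-\ell$ for all $u\neq v$. A set $X$ in a sparse graph is \emph{critical} if $|X|\geq 2$ and $f(X)=\ell$. Two distinct vertices are \emph{linked} if some critical set contains both. Adding an edge $uv$ preserves sparsity if and only if $u$ and $v$ are not linked.

Let $1\leq j\leq k-1$. A \emph{$j$-extension} deletes $j$ edges $x_1y_1,\dots,x_jy_j$, and then adds a new vertex $s$, the $2j$ edges $sx_1,sy_1,\dots,sx_j,sy_j$, and $k-j$ further edges from $s$ to old vertices. A \emph{0-extension} adds a new vertex $s$ and at most $k$ edges from $s$ to old vertices. In both cases we require that no vertex is joined to $s$ by more than $2k-\ell$ edges. We refer to these operations as \emph{extensions}. They are the operations in Szeg\H{o}'s conjecture.

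Let $G$ be sparse, with at least two vertices. We call a vertex $s$
\begin{itemize}
\item \emph{admissible} if $G$ arises by an extension from a sparse graph on $V-s$;
\item a \emph{node} if $k<d(s)<2k$.
\end{itemize}
Every vertex of degree at most $k$ is admissible, and no vertex of degree at least $2k$ is admissible. So only the nodes are in question.

Finally, let $s$ and $t$ be distinct vertices. An \emph{obstruction at $s$ with centre $t$} is a family $\R$ of pairwise disjoint non-empty subsets of $V-\{s,t\}$, called \emph{branches}, such that
\begin{equation}\label{eq:obs}
\sum_{R\in\R}\Big(d(s,R)-\big(f(R+t)-\ell\big)\Big)\geq 2\big(k-d(s,t)\big)+1.
\end{equation}
Informally, $s$ sends many edges to the branches, while there is little room for new edges between the branches and $t$.

\subsection{Results}

Part (a) of our main theorem contains Szeg\H{o}'s conjecture.

\begin{thm}\label{thm:main}
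Let $k<\ell<2k$.
\begin{enumerate}[(a)]
\item Suppose that $3\ell\leq 4k+1$. Then a graph $G$ is sparse if and only if it can be generated from a single vertex by extensions. Moreover, if $G$ is sparse and $X$ is a critical set, then $G$ can be generated from $G[X]$ by extensions which delete no edge of $G[X]$.
\item Suppose that $3\ell\geq 4k+2$. Then there is a sparse graph on at least two vertices which has no admissible vertex.
\end{enumerate}
\end{thm}

The threshold in part (b) is due to Szeg\H{o}. We give a construction that covers the whole remaining range.

There are two steps in the proof of part (a). The first identifies the non-admissible nodes. It is a version of the characterisation in \cite{Sze}, and we prove it in full in the form that we need.

\begin{thm}\label{thm:obs}
Let $s$ be a node of a sparse graph. If there is an obstruction at $s$, then $s$ is not admissible. The converse holds when $2\ell\leq 3k$.
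\end{thm}

The second step is our main new ingredient.

\begin{thm}\label{thm:centre}
Let $G=(V,E)$ be sparse, let $t\in V$ and let $\emptyset\neq A\subseteq V-t$. Suppose that at every vertex of $A$ there is an obstruction with centre $t$. Then
\[ \sum_{v\in A+t}\big(d(v)-2k\big)\geq 4k-3\ell+|A|. \]
\end{thm}

\subsection{Outline of paper}

Section \ref{sec:prelim} contains three elementary lemmas. We prove Theorem \ref{thm:obs} in Section \ref{sec:nodes} and Theorem \ref{thm:centre} in Section \ref{sec:centre}. These two sections are independent of each other. In Section \ref{sec:construction} we deduce Theorem \ref{thm:main}.

\section{Critical sets and extensions}
\label{sec:prelim}

\begin{lem}\label{lem:union}
Let $X$ and $Y$ be critical sets in a sparse graph with $|X\cap Y|\geq 2$. Then $X\cap Y$ and $X\cup Y$ are critical and $d(X,Y)=0$.
\end{lem}

\begin{proof}
We have $2\ell=f(X)+f(Y)=f(X\cap Y)+f(X\cup Y)+d(X,Y)$, and each of the first two terms on the right is at least $\ell$.
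\end{proof}

\begin{lem}\label{lem:triangle}
Suppose that $2\ell\leq 3k$. Let $u,v,w$ be distinct vertices of a sparse graph, and let $X\supseteq\{u,v\}$, $Y\supseteq\{v,w\}$ and $Z\supseteq\{u,w\}$ be critical. Then $X\cup Y\cup Z$ is critical.
\end{lem}

\begin{proof}
If two of the sets share at least two vertices, then we apply Lemma \ref{lem:union} twice. Otherwise the pairwise intersections are $\{u\}$, $\{v\}$ and $\{w\}$. The three sets then induce disjoint sets of edges, so $f(X\cup Y\cup Z)\leq 3\ell-3k\leq\ell$.
\end{proof}

\begin{lem}\label{lem:forward}
If $G'$ is formed from a sparse graph $G$ by an extension, then $G'$ is sparse.
\end{lem}

\begin{proof}
Let $s$ be the new vertex. A set which avoids $s$ gains no edges, and a set $\{s,v\}$ induces at most $2k-\ell$ edges by the definition of an extension. Now let $Y$ be a set of at least two old vertices. Replacing an edge $xy$ by $sx$ and $sy$ raises the number of edges induced by $Y+s$ by at most one. Hence $i_{G'}(Y+s)\leq i_G(Y)+k\leq k|Y+s|-\ell$.
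\end{proof}

\section{Non-admissible nodes}
\label{sec:nodes}

Throughout this section $G=(V,E)$ is sparse and $s$ is a node of degree $k+j$, so that $1\leq j\leq k-1$.

\subsection{Splittings}

A \emph{splitting} is a multiset $F$ of new edges on $V-s$ such that $G_F=(G-s)+F$ is sparse and $d_F(v)\leq d(s,v)$ for all $v\in V-s$. Here $d_F(v)$ is the number of edges of $F$ at $v$. Every subset of a splitting is a splitting, and $s$ is admissible if and only if there is a splitting with $j$ edges.

Given a splitting $F$, put $r(v)=d(s,v)-d_F(v)$ and call $v$ \emph{free} if $r(v)>0$. Write $r(X)=\sum_{v\in X}r(v)$. We say \emph{$F$-critical} and \emph{$F$-linked} to mean critical and linked in $G_F$. If $|F|<j$, then
\begin{equation}\label{eq:three}
r(V-s)=k+j-2|F|\geq k-j+2\geq 3.
\end{equation}

\begin{lem}\label{lem:free}
Suppose that $2\ell\leq 3k$ and that $s$ is not admissible. Let $F$ be a splitting of maximum size which has at least two free vertices. Then $F$ has exactly two free vertices, and they can be labelled $t,w$ so that $r(t)\geq 2$ and $r(w)=1$. Furthermore, there is an edge $xy\in F$ with $x,y\notin\{t,w\}$ such that $F-xy+wx$ is a splitting.
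\end{lem}

\begin{proof}
Since $F$ has maximum size, any two free vertices are $F$-linked. Let $Q$ be a maximal $F$-critical set containing two free vertices. By Lemma \ref{lem:triangle}, no vertex outside $Q$ is $F$-linked to two vertices of $Q$. In particular $Q$ contains every free vertex.

Let $e$ be the number of edges of $F$ with at least one end in $Q$, and let $e'$ be the number with both ends in $Q$. Then $f_G(Q)=\ell+e'$ and $d(s,Q)=r(Q)+e+e'$. As $r(Q)=k+j-2|F|$, we obtain
\[ \ell\leq f_G(Q+s)=f_G(Q)+k-d(s,Q)=\ell+2|F|-j-e. \]
Since $|F|<j$, this gives $e<|F|$. So there is an edge $xy\in F$ with $x,y\notin Q$.

\begin{claim}\label{claim:swap}
Let $u$ and $v$ be free vertices, where $u=v$ is allowed if $r(u)\geq 2$. Then $x$ is $F$-linked to $u$ or $y$ is $F$-linked to $v$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose not, and let $F'=F-xy+ux+vy$. This satisfies the degree bounds. A set which contains both new edges also contains $xy$, so no set gains more than one edge in passing from $G_F$ to $G_{F'}$. A set which gains an edge contains $\{u,x\}$ or $\{v,y\}$, and so it is not $F$-critical. Thus $F'$ is a splitting, contradicting the maximality of $|F|$.
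\end{proof}

Each of $x$ and $y$ is $F$-linked to at most one free vertex. If there were three free vertices, then we could choose distinct $u$ and $v$ violating Claim \ref{claim:swap}. Hence there are exactly two. Label them $t,w$ so that $x$ is not $F$-linked to $w$. Then $F-xy+wx$ is a splitting.

Claim \ref{claim:swap} with $(u,v)=(w,t)$ shows that $y$ is $F$-linked to $t$, and therefore not to $w$. If $r(w)\geq 2$, then $(u,v)=(w,w)$ would violate the claim. So $r(w)=1$, and $r(t)\geq 2$ by (\ref{eq:three}).
\end{proof}

\subsection{Finding an obstruction}

\begin{proof}[Proof of Theorem \ref{thm:obs}]
First let $\R$ be an obstruction at $s$ with centre $t$, and let $F$ be any splitting. At most $f(R+t)-\ell$ edges of $F$ join $t$ to a branch $R$, and at most $d(s,v)$ join $t$ to a vertex $v$ which lies in no branch. By (\ref{eq:obs}) it follows that
\[ d_F(t)<d(s)-d(s,t)-2\big(k-d(s,t)\big). \]
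Hence $2|F|\leq d_F(t)+d(s)-d(s,t)<2d(s)-2k=2j$, and $s$ is not admissible.

Now suppose that $2\ell\leq 3k$ and that $s$ is not admissible. Among the splittings of maximum size, choose $F$ with as many free vertices as possible. By (\ref{eq:three}) and Lemma \ref{lem:free}, there is a free vertex $t$ with $r(t)\geq 2$, and at most one other free vertex. If there is another, we denote it by $w$, and then $r(w)=1$.

Let $F_0$ consist of the edges of $F$ which are not incident with $t$. Let $Y$ be the set of end vertices of edges of $F_0$, together with $w$ if it exists.

\begin{claim}\label{claim:push}
If $xy\in F_0$, then some $F$-critical set contains $t$ and $y$ but not $x$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose not. Then $F-xy+ty$ is a splitting. In it $x$ is free, and so is every free vertex of $F$. By the choice of $F$, the vertex $w$ exists and $x=w$.

Lemma \ref{lem:free} provides an edge $x'y'\in F$ with $x',y'\notin\{t,w\}$ such that $F'=F-x'y'+wx'$ is a splitting. Note that $wy\in F'$. An $F'$-critical set which avoids $w$ is also $F$-critical, so no $F'$-critical set contains $t$ and $y$ but not $w$. Therefore $F'-wy+ty$ is a splitting of size $|F|$. It has the three free vertices $t,w,y'$, a contradiction.
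\end{proof}

If $w$ exists, then it is $F$-linked to $t$ by the maximality of $|F|$. Thus every $y\in Y$ is $F$-linked to $t$, and by Lemma \ref{lem:union} there is a unique minimal $F$-critical set $P_y$ containing $t$ and $y$.

If $xy\in F_0$, then $x\notin P_y$ and $y\notin P_x$ by Claim \ref{claim:push}. So $xy$ joins $P_x-P_y$ to $P_y-P_x$, and Lemma \ref{lem:union} gives
\begin{equation}\label{eq:meet}
P_x\cap P_y=\{t\}\quad\text{for all }xy\in F_0.
\end{equation}

\begin{claim}\label{claim:empty}
For each $y\in Y$, no edge of $F_0$ has both ends in $P_y$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $uv\in F_0$ and $u,v\in P_y$. Every $F$-critical set containing $t$ and $y$ contains $u$ and $v$, so $G_F-uv+ty$ is sparse. If $y=w$, then $F-uv+tw$ is a splitting with the three free vertices $t,u,v$, a contradiction.

So $y\neq w$, and there is an edge $xy\in F_0$. It is different from $uv$, since $x\notin P_y$. Label $u$ and $v$ so that $v$ is not free, and consider the splitting
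\[ F'=F-uv-xy+ty. \]
The set $P_y$ has lost the edge $uv$ and gained the edge $ty$, so it is $F'$-critical. By (\ref{eq:meet}) none of $u,v,y$ lies in $P_x$, so $P_x$ is also $F'$-critical.

Suppose that $x$ and $u$ are $F'$-linked. Then Lemma \ref{lem:triangle}, applied to the vertices $t,x,u$, gives an $F'$-critical set containing $P_x\cup P_y$. This set contains $t,u,v,x,y$, so it induces one more edge in $G_F$ than in $G_{F'}$. That contradicts the sparsity of $G_F$.

Hence $F'+xu$ is a splitting of size $|F|$. In it $v$ is free, and so is every free vertex of $F$. This contradicts the choice of $F$.
\end{proof}

Start with the sets $P_y$ for $y\in Y$. As long as two of the sets share a vertex other than $t$, replace them by their union. By Lemma \ref{lem:union} the union is $F$-critical, and each edge of $G_F$ that it induces was induced by one of the two sets. We finish with $F$-critical sets $R_1+t,\dots,R_m+t$, where $R_1,\dots,R_m$ are pairwise disjoint non-empty subsets of $V-\{s,t\}$ which cover $Y$. By Claim \ref{claim:empty}, none of them induces an edge of $F_0$.

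It follows that $f_G(R_i+t)-\ell$ is the number of edges of $F$ between $t$ and $R_i$. Put $\rho=r(V-\{s,t\})\in\{0,1\}$. Since $d(s,v)=r(v)+d_F(v)$ for each $v$, we have
\[ \sum_{i=1}^m\Big(d(s,R_i)-\big(f_G(R_i+t)-\ell\big)\Big)=\rho+2|F_0|. \]
Also $k+j=r(t)+\rho+2|F|$ and $d(s,t)=r(t)+|F|-|F_0|$. Therefore
\[ k-d(s,t)=\rho+|F_0|+|F|-j\leq \rho+|F_0|-1, \]
and so $2(k-d(s,t))+1\leq 2\rho+2|F_0|-1\leq\rho+2|F_0|$. Thus $\{R_1,\dots,R_m\}$ is an obstruction at $s$ with centre $t$.
\end{proof}

\section{Obstructions with a common centre}
\label{sec:centre}

In this section we prove Theorem \ref{thm:centre}. Let $G$, $t$ and $A$ be as in its statement, and put $H=G-t$ and $W=V-t-A$. The aim is to find three disjoint subsets of $W$ which together receive many edges from $t$.

\subsection{Preliminaries}

For $v\in V-t$ and $X\subseteq V-t$ define
\[ a(v)=k-d(t,v),\qquad g(X)=\sum_{v\in X}a(v)-i(X),\qquad b(X)=g(X)-h. \]
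Then $g(X)=f(X+t)-k$ and $b(X)=f(X+t)-\ell$. So $g(\emptyset)=0$, while $g(X)\geq h$ and $b(X)\geq 0$ for every non-empty $X$.

For each $s\in A$ fix an obstruction $\R_s$ at $s$ with centre $t$. Inequality (\ref{eq:obs}) now reads
\begin{equation}\label{eq:obs2}
\sum_{R\in\R_s}\big(d(s,R)-b(R)\big)\geq 2a(s)+1.
\end{equation}
We call $s$ the \emph{owner} of the branches in $\R_s$, and regard branches with different owners as different. A branch does not contain its owner, but it may contain other vertices of $A$. Let $\B$ be the family of all branches which meet $W$.

\begin{lem}\label{lem:levels}
Let $S_1,\dots,S_m$ be subsets of $V-t$. Let $n(v)$ be the number of them which contain $v$, let $n(u,v)$ be the number which contain both $u$ and $v$, and let $N=\max_v n(v)$. Then
\[ \sum_{i=1}^m g(S_i)\geq hN+\sum_{uv\in E(H)}\big(\min\{n(u),n(v)\}-n(u,v)\big). \]
\end{lem}

\begin{proof}
For $1\leq p\leq N$ the set $T_p=\{v:n(v)\geq p\}$ is non-empty, so $g(T_p)\geq h$. The result follows on comparing the identities
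\begin{align*}
\sum_{i=1}^m g(S_i)&=\sum_{v\in V-t} a(v)n(v)-\sum_{uv\in E(H)}n(u,v),\\
\sum_{p=1}^N g(T_p)&=\sum_{v\in V-t} a(v)n(v)-\sum_{uv\in E(H)}\min\{n(u),n(v)\}.\qedhere
\end{align*}
\end{proof}

\subsection{Finding three disjoint sets}

\begin{lem}\label{lem:two}
No set $Z\subseteq W$ with $|Z|\leq 2$ meets every member of $\B$. In particular $\B\neq\emptyset$.
\end{lem}

\begin{proof}
For a branch $R\in\B$ with owner $s$, put $c(R)=d(s,R\cap W)-b(R)$.

\begin{claim}\label{claim:onepoint}
If all members of a subfamily $\B'$ of $\B$ contain a common vertex $z$, then $\sum_{R\in\B'}c(R)\leq g(A)$.
\end{claim}

\begin{proof}[Proof of Claim]
The branches of an obstruction are disjoint, so each $s\in A$ owns at most one member of $\B'$. Put $S_s=R+s$ if $s$ owns $R\in\B'$, and $S_s=\{s\}$ otherwise. In the first case $g(S_s)=g(R)+a(s)-d(s,R)$, and so
\[ c(R)=a(s)-g(S_s)+h-d(s,R\cap A). \]
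In the second case $a(s)-g(S_s)=0$.

Let $e$ be the number of edges $ss'$ induced by $A$ such that $s'\notin S_s$ and $s\notin S_{s'}$. Each of the other $i(A)-e$ edges induced by $A$ is counted by at least one term $d(s,R\cap A)$. Summing over $A$ gives
\[ \sum_{R\in\B'}c(R)\leq\sum_{s\in A}a(s)-\sum_{s\in A}g(S_s)+h|\B'|-\big(i(A)-e\big). \]

Now apply Lemma \ref{lem:levels} to the sets $S_s$, $s\in A$. We have $N\geq n(z)\geq|\B'|$. If $ss'$ is one of the $e$ edges above, then $S_s$ contains $s$ but not $s'$, and $S_{s'}$ contains $s'$ but not $s$. Hence $\min\{n(s),n(s')\}\geq n(s,s')+1$. Every other edge contributes a non-negative amount, so $\sum_{s\in A}g(S_s)\geq h|\B'|+e$. The claim follows.
\end{proof}

Suppose that a set $Z$ as in the statement exists. Then $\B$ can be partitioned into at most two subfamilies to which Claim \ref{claim:onepoint} applies. As $g(A)\geq 0$, we get $\sum_{R\in\B}c(R)\leq 2g(A)$.

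Sum (\ref{eq:obs2}) over $A$. Each edge induced by $A$ is counted at most once from each end, and $b(R)\geq 0$ for the branches $R\subseteq A$. Therefore
\[ \sum_{s\in A}\big(2a(s)+1\big)\leq 2i(A)+\sum_{R\in\B}c(R)\leq 2i(A)+2g(A)=2\sum_{s\in A}a(s). \]
This is impossible, since $A\neq\emptyset$.
\end{proof}

For $s\in A$, let $q(s)$ be the number of edges of $H$ which join $s$ to a vertex lying in no branch of $\R_s$.

\begin{lem}\label{lem:threesets}
There are pairwise disjoint non-empty sets $W_1,W_2,W_3\subseteq W$ such that
\[ b(W_1)+b(W_2)+b(W_3)\leq\sum_{R\in\B}b(R)+\sum_{s\in A}q(s). \]
\end{lem}

\begin{proof}
Start with the family $\B$. Whenever two members $X,Y$ have a common vertex in $W$ and neither contains the other, replace them by $X\cap Y$ and $X\cup Y$. Each step increases the sum of the squares of the sizes of the members, so the process terminates. Let $\cL$ be the final family, with multiplicities retained. Every member of $\cL$ meets $W$, and any two members with a common vertex in $W$ are nested.

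The process preserves the number of members, and also the number $n(v)$ of members containing any given vertex $v$. Let $n(u,v)$ and $n'(u,v)$ be the numbers of members of $\B$ and of $\cL$, respectively, which contain both $u$ and $v$. Then $n'(u,v)\geq n(u,v)$, and
\begin{equation}\label{eq:uncross}
\sum_{R\in\B}b(R)=\sum_{L\in\cL}b(L)+\sum_{uv\in E(H)}\big(n'(u,v)-n(u,v)\big).
\end{equation}

Let $L_1,\dots,L_m$ be the distinct minimal members of $\cL$ and put $W_i=L_i\cap W$. Every member of $\cL$ which meets $W_i$ contains $L_i$. In particular the non-empty sets $W_1,\dots,W_m$ are pairwise disjoint.

Form $Z$ by choosing one vertex from each $W_i$. Then $Z$ meets every member of $\cL$. A set which meets $X\cap Y$ meets both $X$ and $Y$, so by undoing the steps we see that $Z$ meets every member of $\B$. Lemma \ref{lem:two} now gives $m\geq 3$.

We have $g(L_i)=g(W_i)+g(L_i\cap A)-d(W_i,L_i\cap A)$ and $g(L_i\cap A)\geq 0$. Hence
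\begin{equation}\label{eq:trim}
b(W_i)\leq b(L_i)+d(W_i,L_i\cap A).
\end{equation}
Consider an edge $sz$ with $s\in L_i\cap A$ and $z\in W_i$. Every member of $\cL$ containing $z$ contains $s$, so $n'(s,z)=n(z)$. Suppose that $z$ lies in a branch of $\R_s$. This branch belongs to $\B$ and avoids $s$, so $n'(s,z)-n(s,z)\geq 1$. If $z$ lies in no such branch, then the edge is counted by $q(s)$. No edge arises for two values of $i$, as the $W_i$ are disjoint. Consequently
\[ \sum_{i=1}^3 d(W_i,L_i\cap A)\leq\sum_{uv\in E(H)}\big(n'(u,v)-n(u,v)\big)+\sum_{s\in A}q(s). \]
Combining this with (\ref{eq:uncross}) and (\ref{eq:trim}), and using $b(L)\geq 0$ for the remaining members of $\cL$, completes the proof.
\end{proof}

\subsection{The degree of the centre}

\begin{proof}[Proof of Theorem \ref{thm:centre}]
For $s\in A$ we have $d_H(s)=q(s)+\sum_{R\in\R_s}d(s,R)$. So (\ref{eq:obs2}) gives
\[ d_H(s)-2a(s)\geq 1+q(s)+\sum_{R\in\R_s}b(R). \]
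Let $W_1,W_2,W_3$ be the sets from Lemma \ref{lem:threesets}. Summing over $A$, we obtain
\begin{equation}\label{eq:owners}
\sum_{s\in A}\big(d_H(s)-2a(s)\big)\geq|A|+\sum_{i=1}^3 b(W_i).
\end{equation}
Next, $d(t,W_i)=f(W_i)+k-f(W_i+t)\geq 2k-\ell-b(W_i)$, because $f(W_i)\geq k$. Thus
\begin{equation}\label{eq:hub}
d(t,W)\geq 6k-3\ell-\sum_{i=1}^3 b(W_i).
\end{equation}
Finally, $d_G(s)=d_H(s)+k-a(s)$ for $s\in A$, and $d_G(t)=d(t,W)+\sum_{s\in A}(k-a(s))$. Hence
\[ \sum_{v\in A+t}\big(d_G(v)-2k\big)=d(t,W)-2k+\sum_{s\in A}\big(d_H(s)-2a(s)\big). \]
By (\ref{eq:owners}) and (\ref{eq:hub}) the right hand side is at least $4k-3\ell+|A|$.
\end{proof}

\section{A recursive construction}
\label{sec:construction}

\subsection{Admissibility}

We first combine Theorems \ref{thm:obs} and \ref{thm:centre} to find an admissible vertex outside a prescribed set.

\begin{lem}\label{lem:admissible}
Suppose that $3\ell\leq 4k+1$. Let $G=(V,E)$ be sparse, and let $X\subsetneq V$ be either a critical set or a single vertex. Then $V-X$ contains an admissible vertex.
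\end{lem}

\begin{proof}
Since $k<\ell<2k$ we have $k\geq 2$, and so $2\ell\leq(8k+2)/3\leq 3k$. Put $U=V-X$ and
\[ \Delta=\sum_{v\in U}\big(2k-d(v)\big)=2\big(f(V)-f(X)\big)+d(U,X). \]
As $f(V)\geq\ell\geq f(X)$, we have $\Delta\geq d(U,X)$. If $d(U,X)=0$, then $\Delta=2f(U)\geq 2k$. So in every case $\Delta>0$.

Suppose that no vertex of $U$ is admissible. Then every vertex of $U$ with degree less than $2k$ is a node, and by Theorem \ref{thm:obs} we may fix an obstruction at each such node. For $t\in V$, let $A_t$ be the set of nodes in $U$ whose chosen obstruction has centre $t$. Let $A^*=\bigcup_{t\in X}A_t$.

If $t\in U$ and $A_t\neq\emptyset$, then Theorem \ref{thm:centre} gives
\[ \sum_{v\in A_t+t}\big(2k-d(v)\big)\leq 3\ell-4k-1\leq 0. \]
In particular $d(t)>2k$, so $t$ is not a node. These sets $A_t+t$ are therefore disjoint from each other and from $A^*$. All remaining vertices of $U$ have degree at least $2k$. Hence
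\[ \Delta\leq\sum_{s\in A^*}\big(2k-d(s)\big). \]
Since $\Delta>0$, it follows that $A^*\neq\emptyset$.

Let $s\in A_t$ with $t\in X$. By (\ref{eq:obs}) we have $d(s)-d(s,t)>2(k-d(s,t))$, that is, $2k-d(s)<d(s,t)$. Summing over $A^*$ gives $\Delta<d(U,X)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
A graph generated from a single vertex by extensions is sparse by Lemma \ref{lem:forward}.

Conversely, let $G=(V,E)$ be sparse and let $X$ be a critical set or a single vertex. We use induction on $|V-X|$. There is nothing to prove if $X=V$. Otherwise Lemma \ref{lem:admissible} gives a vertex $s\notin X$ such that $G$ arises by an extension from a sparse graph $G'=(G-s)+F$, where $F$ is the multiset of deleted edges. Since $G'$ is sparse and loopless, no edge of $F$ has both ends in $X$. So $G'[X]=G[X]$, and we apply the induction hypothesis to $G'$.
\end{proof}

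\begin{cor}\label{cor:tight}
Suppose that $3\ell\leq 4k+1$. A graph is tight if and only if it can be generated from two vertices joined by $2k-\ell$ parallel edges by extensions, each of which increases the number of edges by exactly $k$.
\end{cor}

\begin{proof}
Such extensions preserve tightness by Lemma \ref{lem:forward}. Conversely, generate a tight graph from a single vertex by Theorem \ref{thm:main}(a). The first extension adds at most $2k-\ell$ edges, and each later one increases the number of edges by at most $k$. As the final graph is tight, equality holds at every step.
\end{proof}

\subsection{Graphs with no admissible vertex}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The hypothesis says that $3h\geq k+2$. As $h\leq k-1$, this forces $k\geq 3$. Put $\mu=2k-\ell=k-h$.

First suppose that $h=k-1$, so that $\mu=1$. For $2\leq n\leq k+2$ we have $n+1\leq 2k$, and hence $\binom{n}{2}=\frac{1}{2}(n+1)(n-2)+1\leq kn-\ell$. So $K_{k+2}$ is sparse. Each of its vertices has degree $k+1$, and no edge can be added between the other vertices. Thus no vertex is admissible.

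Now suppose that $h\leq k-2$. Let $\nu=\min\{h,\mu\}$ and $m=\lceil(2h+1)/\nu\rceil$. Define a graph $K$ on vertices $s,t,x_1,\dots,x_m$ as follows. Join $t$ to every other vertex by $\mu$ edges. Join $s$ to $x_1,\dots,x_m$ by $2h+1$ edges in total, with at most $\nu$ going to each $x_i$. Then $K$ is sparse, because it arises from $K[\{s,t\}]$ by 0-extensions.

We have $d_K(s)=k+h+1<2k$, $d_K(x_i)\leq k$ and $d_K(t)=(m+1)\mu$. If $h\leq\mu$, then $m=3$ and $d_K(t)=4\mu\geq 2k$. If $h>\mu$, then $(m-1)\mu\leq 2h$ and so $d_K(t)\leq 2k$.

Define target degrees by $D(s)=d_K(s)$, and $D(v)=\max\{2k,d_K(v)\}$ for $v\neq s$. We check that every non-empty $Y\subseteq V(K)$ satisfies
\begin{equation}\label{eq:gadget}
\sum_{v\in Y}\big(2k-D(v)\big)+d_K(Y,V(K)-Y)\geq 1.
\end{equation}
Only the term for $t$ can be negative. If $t\notin Y$, then the edges to $t$ contribute at least $\mu\geq 1$. If $t\in Y$, then $s$ contributes at least $k-h-1\geq 1$, either through its own term or through its edges to $t$. The term for $t$ is $0$ or $4h-2k$, and $(k-h-1)+(4h-2k)=3h-k-1\geq 1$. This proves (\ref{eq:gadget}).

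Take $N$ disjoint copies of $K$. Consider any sparse graph obtained from them by adding edges, in which the degrees exceed their targets by at most $\varepsilon$ in total. For a critical set $X$ we have
\[ 2\ell=\sum_{v\in X}\big(2k-d(v)\big)+d(X,V-X). \]
So, by (\ref{eq:gadget}), $X$ meets at most $2\ell+\varepsilon$ of the copies. Also $X$ induces a connected subgraph, since otherwise $f(X)\geq 2k>\ell$. As all degrees are at most $4k+\varepsilon$, each vertex is linked to at most $C(\varepsilon)$ others, where $C(\varepsilon)$ does not depend on $N$.

Now add edges to the $N$ copies for as long as it is possible to keep the graph sparse with no degree above its target. At the end, the vertices which are below their targets are pairwise linked. So their total shortfall is at most $\varepsilon_0=2k(C(0)+1)$. Provided that $N>C(\varepsilon_0)+1$, we can remove the shortfall by adding at most $\varepsilon_0$ further edges, one at a time. Each joins a vertex which is below its target to a vertex which is neither linked to it nor a copy of $s$.

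The resulting graph is sparse, and every vertex other than the copies of $s$ has degree at least $2k$. No edge has been added at a copy of $s$, or between $t$ and $x_i$ within a copy. Hence each copy of $s$ is a node with $k-d(s,t)=h$, and $f(\{x_i,t\})=\ell$ for all $i$. The singletons $\{x_1\},\dots,\{x_m\}$ therefore form an obstruction at $s$ with centre $t$. By Theorem \ref{thm:obs}, the graph has no admissible vertex.
\end{proof}

\section{Concluding remarks}

\noindent 1. The proof of Theorem \ref{thm:obs} uses the extremal choice of $F$ only through exchanges which remove at most two edges and add at most two. Each exchange increases either $|F|$ or, with $|F|$ fixed, the number of free vertices. Sparsity can be tested in polynomial time \cite{L&S}. So local search finds, for each node, either a splitting with $j$ edges or an obstruction, and the construction in Theorem \ref{thm:main}(a) can be computed in polynomial time.

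\medskip

\noindent 2. When $2\ell\leq 3k$, the graph $K$ of Section \ref{sec:construction} attains equality in Theorem \ref{thm:centre} with $A=\{s\}$. In the range $(4k+2)/3\leq\ell\leq 3k/2$, Theorems \ref{thm:obs} and \ref{thm:centre} both still apply. They show that a centre can fail to pay for its nodes only if there are fewer than $3\ell-4k$ of them. It would be interesting to know whether such small configurations can be removed by finitely many further operations, in the manner of the sum moves of \cite{M&N}. Above $\ell=3k/2$ Lemma \ref{lem:triangle} fails, so a different description of the non-admissible nodes would be needed.

\end{document}
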